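# Large Deviations for Small Noise Diffusions Over Long Time Without Convexity or Hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two large deviation principles for diffusions on a torus whose noise $s$ vanishes while the time horizon $1/\varepsilon$ grows. The first concerns the empirical measure. It has speed $\varepsilon^{-1}+s^{-2}$ and covers every relative size of $s$ and $\varepsilon$. An invariant measure of the noiseless flow has two costs: the sum of its positive Lyapunov exponents minus its entropy, and the least Freidlin–Wentzell action of a tour through its support. The second principle concerns fully coupled slow-fast diffusions with vanishing fast noise, and it remains valid through all bifurcations of the fast flow. Both hold in any dimension for every smooth potential, and for every smooth vector field under almost every arbitrarily weak quasi-periodic forcing. For these drifts we also obtain Kifer's pressure formula for the principal eigenvalue with no hyperbolicity assumption, and Pesin's entropy formula for all zero-noise limits.

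## 1. Introduction

Let $b$ be a smooth vector field on $\mathbb T^d$ and $B$ a $d$-dimensional Brownian motion. Consider the diffusion and the empirical measure

$$dZ(t)=b(Z(t))\,dt+s\,dB(t),\qquad L_T=\frac1T\int_0^T\delta_{Z(t)}\,dt. \tag{1.1}$$

For fixed $s>0$, Donsker and Varadhan [DV] proved a large deviation principle (LDP) for $L_T$ with speed $T$. We denote its rate function by $I^s$. For fixed $T$ and $s\to0$ one has the theory of Freidlin and Wentzell [FW], with speed $s^{-2}$. Our subject is the joint limit

$$T=1/\varepsilon\to\infty,\qquad s=s(\varepsilon)\to0,\qquad \mu^\varepsilon=L_{1/\varepsilon}.$$

Budhiraja and Zoubouloglou [BZ] studied this limit on $\mathbb R^d$. For $b=-\nabla U$ with $U$ strongly convex, and for any choice of $s(\varepsilon)$, they obtained an LDP with speed $(\varepsilon s^2)^{-1}$ and rate function $\frac12\int|\nabla U|^2d\mu$. They also proved a slow-fast version. An infinite-dimensional analogue is in [BC]. Bertini, Gabrielli and Landim [BGL] treated general drifts at the same speed, taking the two limits one after the other.

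At that speed every invariant measure of $\dot z=b(z)$ has cost zero. Under strong convexity there is only one such measure. In general there are many, and the LDP cannot tell a sink from a saddle, or a chaotic attractor from an unstable periodic orbit inside it. The problem of finding the finer asymptotics is raised in [BGL], where it is also noted that the two limits then cease to commute.

The known answers let $T\to\infty$ first and assume a well understood flow. Kifer [K1] showed, under uniform hyperbolicity conditions, that the principal eigenvalues dual to $I^s$ converge to a topological pressure. Expansions of $I^s$ in the sense of $\Gamma$-convergence are available for Morse potentials and related metastable models [DM, LLM, KS], and on the circle [LM, Kor]. Dupuis and Wu [DW] estimate moments of $\mu^\varepsilon$ over exponentially long horizons.

Our first result, Theorem 2.2, gives a precise form of

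$$P(\mu^\varepsilon\approx\mu)\approx\exp\Big\{-\frac{\lambda^+(\mu)-h(\mu)}{\varepsilon}-\frac{\mathcal T(\mu)}{s^2}\Big\} \tag{1.2}$$

for invariant $\mu$. Here $\lambda^+$ is the sum of the positive Lyapunov exponents, $h$ is the entropy, and $\mathcal T(\mu)$ is the least action needed to visit the whole support of $\mu$. The first term dominates when $s^2\gg\varepsilon$ and the second when $s^2\ll\varepsilon$. When $s^2\asymp\varepsilon$ they add.

Formula (1.2) is false for some smooth drifts (Remark 2.4). We prove it for two classes.

- The first consists of all smooth gradients, with arbitrary critical sets.
- The second consists of quasi-periodically forced systems $b(\theta,y)=(\omega,\,b_0(\theta,y)+g(\theta,y))$. Here $\omega$ is Diophantine, $b_0$ is any smooth field, and $g$ is almost any smooth forcing, as weak as one likes.

In the second class the flow may be chaotic, nonuniformly hyperbolic or neutral, and nothing needs to be known about it. When $s^2\ll\varepsilon$ the result holds for every smooth drift. We do not settle whether (1.2) holds for typical unforced non-gradient drifts.

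Our second result, Theorem 2.5, concerns a slow variable that is driven by $Z$ and enters the drift of $Z$. With fast noise of fixed size, the LDP is classical [V, Pu]. Vanishing fast noise was treated in [BZ] when the fast flow has one globally stable equilibrium, and [ABKS] studies the law of large numbers for nonconvex potentials. Deterministic uniformly hyperbolic fast motions were treated in [K2]. We allow any family of fast drifts from the two classes above. The fast flow may therefore bifurcate in any way as the slow variable moves.

### 1.1. Proof Strategy

The function $\lambda^+-h$ is familiar from escape rates and large deviations of deterministic systems [ER, Yg]. The lower bound in (1.2) follows the usual idea of shadowing $e^{Th(\mu)}$ separated orbits. The difficulty is the upper bound. Expansion accumulated over one long time interval can be cancelled over the next, and then an orbit is easier to follow than the exponents of $\mu$ predict.

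In the forced case we exclude such cancellations one scale at a time. The phase takes a long time to return close to a given point. A small localized piece of $g$ therefore acts only once in a long window, and averaging over its coefficient decouples the past from the future. Many such junctions are independent. This makes the probability of failure small enough to handle all phases and all values of the slow variable at once.

Random expansions like our $g$ were used by Chulaevsky [Ch] for quasi-periodic Schrödinger operators. The idea that randomizing derivatives stabilizes Lyapunov exponents appears in Ledrappier and Young [LY2]. Entropy enters through Yomdin's theorem, in the manner of Kozlovski [Koz].

A separate argument shows that the two costs in (1.2) add. Tilting the process by its Freidlin–Wentzell action amounts to multiplying the noise by a constant, and this does not change the first cost.

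Section 2 states the results and Section 3 collects standard tools. Section 4 proves the main estimate. Sections 5 and 6 prove the two theorems.

### 1.2. Notation and Terminology

$\mathcal P$ is the space of probability measures on $\mathbb T^d$, with the bounded-Lipschitz distance $d_{bl}$. We write $\mu(V)=\int V\,d\mu$ and $\|w\|_t=\sup_{[0,t]}|w|$. A rate function has compact level sets. Constants $c,C>0$ may change from line to line. For a functional $\Phi$ on $C(\mathbb T^d)$ we put $\Phi^*(\mu)=\sup_V[\mu(V)-\Phi(V)]$.

The drift $b(x,z)$ may depend on a parameter $x\in\mathbb R^{d_0}$, which we often suppress. It is always $C^\infty$ and bounded together with each of its derivatives. The flow of $b(x,\cdot)$ is $f^t$, and $S_tV=\int_0^tV\circ f^r\,dr$. We write $P^{x,s}_z$ and $E^{x,s}_z$ for (1.1) with drift $b(x,\cdot)$ and $Z(0)=z$.

For a flow-invariant $\mu$, let $h(\mu)$ be the entropy of $f^1$. Let $\lambda^+(\mu)$ be the $\mu$-integral of the sum of the positive Lyapunov exponents, counted with multiplicity. Define

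$$J(x,\mu)=\begin{cases}\lambda^+(\mu)-h(\mu)&\text{if $\mu$ is invariant for }b(x,\cdot),\\ \infty&\text{otherwise.}\end{cases}$$

## 2. Main Results

We first describe the forcing. Write $z=(\theta,y)\in\mathbb T^k\times\mathbb T^{d'}$ with $k\ge2$ and $d'\ge1$. Let $\omega\in\mathbb R^k$ be Diophantine, so that $|n\cdot\omega|\ge c|n|^{-\tau}$ for $n\in\mathbb Z^k\setminus\{0\}$. Let $v_1,\dots,v_{l_0}$ list the vector fields $e_i$, $e_i\cos2\pi y_{i'}$ and $e_i\sin2\pi y_{i'}$ on $\mathbb T^{d'}$.

Fix a smooth $\zeta:\mathbb R^k\to[0,1]$ that equals $1$ on $[-1,1]^k$ and is supported in $(-2,2)^k$. Put $\ell_j=2^{-j^2}$, $\rho_j=2^{-j^3}$ and $\mathcal G_j=\ell_j\mathbb Z^k/\mathbb Z^k$. For any fixed $j_0\ge2$, set

$$g(\theta,y)=\sum_{j\ge j_0}\rho_j\sum_{q\in\mathcal G_j}\zeta\Big(\frac{\theta-q}{\ell_j}\Big)\sum_{l=1}^{l_0}\gamma^l_{j,q}\,v_l(y). \tag{2.1}$$

The vectors $\gamma_{j,q}$ are independent and uniform on $[-1,1]^{l_0}$. We write $\mathbf P$ and $\mathbf E$ for their law. Each $C^r$ norm of $g$ has a deterministic bound, which tends to $0$ as $j_0\to\infty$. The field $g$ is chosen once. It does not depend on $\varepsilon$, and the LDPs below involve no average over it.

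**Assumption 2.1.** One of the following holds.

- **(G)** [*Gradient drift*] $b(x,z)=-\nabla_zU(x,z)$.
- **(Q)** [*Typical forcing*] $b(x,\theta,y)=(\omega,\ b_0(x,\theta,y)+g(\theta,y))$, where $b_0$ is arbitrary and $g$ lies outside a certain $\mathbf P$-null set.

The null set depends only on $\omega$ and the family $b_0$. It is the set on which Lemma 4.3 or Lemma 4.5 fails. Since $b_0$ is arbitrary, this is "almost every" in the spirit of prevalence [HSY].

### 2.1. Empirical Measure for Small Noise Diffusions

Here there is no parameter $x$, and $Z(0)=z_0$. Define the minimal action and the quasipotential by

$$A_t(z,z')=\inf\Big\{\frac12\int_0^t|\dot\varphi-b(\varphi)|^2:\ \varphi(0)=z,\ \varphi(t)=z'\Big\},\qquad Q=\inf_{t>0}A_t .$$

The function $Q$ satisfies the triangle inequality, and straight segments give $Q(z,z')\le C|z-z'|$. Hence $Q$ is Lipschitz. The *tour cost* of $\mu$ is

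$$\mathcal T(\mu)=\sup_{r\ge1}\ \sup_{z_1,\dots,z_r\in\operatorname{supp}\mu}\ \min_\sigma\sum_{i=1}^rQ(z_{\sigma(i-1)},z_{\sigma(i)}), \tag{2.2}$$

where $\sigma$ runs over the permutations of $\{0,\dots,r\}$ with $\sigma(0)=0$.

**Theorem 2.2.** *Suppose that Assumption 2.1 holds, that $s=s(\varepsilon)\to0$, and that $s^2/(s^2+\varepsilon)\to\kappa\in[0,1]$. With the convention $0\cdot\infty=0$, define*

$$I_1(\mu)=\kappa\,[\lambda^+(\mu)-h(\mu)]+(1-\kappa)\,\mathcal T(\mu)$$

*for invariant $\mu$, and $I_1(\mu)=\infty$ otherwise. Then $I_1$ is a rate function, and $\{\mu^\varepsilon\}$ satisfies the LDP on $\mathcal P$ with rate function $I_1$ and speed $\varepsilon^{-1}+s^{-2}$.*

*The lower bound holds for every smooth $b$. If $\kappa=0$, so does the whole statement.*

Every choice of $s(\varepsilon)$ is covered after passing to a subsequence.

**Corollary 2.3.** *Under Assumption 2.1 the following hold as $s\to0$.*

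*(a) For every continuous $V$, the principal eigenvalue $\lambda_s(V)$ of $\frac{s^2}2\Delta+b\cdot\nabla+V$ converges to*

$$\Pi(V)=\sup_{\mu\ \mathrm{invariant}}\,[\mu(V)+h(\mu)-\lambda^+(\mu)].$$

*(b) The Donsker–Varadhan functionals $I^s$ $\Gamma$-converge to $J$.*

*(c) Every limit point $\mu$ of the stationary distributions of (1.1) satisfies $h(\mu)=\lambda^+(\mu)$.*

By [LY1], the identity in (c) says that $\mu$ has absolutely continuous conditional measures on unstable manifolds, which is the Sinai–Ruelle–Bowen property. See [CY] for earlier results of this kind under partial hyperbolicity.

**Remark 2.4.** (a) Under (G), the invariant measures are those carried by the critical set. For them, $J(\mu)=\int\operatorname{tr}(\nabla^2U)^-d\mu$, where $(\cdot)^-$ denotes the negative part of a symmetric matrix.

(b) $I_1$ need not be convex. If $z_0$ and $z_1$ are two sinks, then $\mathcal T(t\delta_{z_0}+(1-t)\delta_{z_1})$ equals $Q(z_0,z_1)>0$ for all $t<1$, and vanishes at $t=1$.

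(c) Some assumption on $b$ is needed. On $\mathbb T^2$ take

$$H=\sin2\pi y_1\,\sin2\pi y_2,\qquad b=\nabla^\perp H-H\nabla H,$$

a variant of the classical figure-eight attractor. Along orbits, $\frac{d}{dt}H^2=-2H^2|\nabla H|^2$. The set $\{H=0\}$ consists of four saddles and orbits joining them, and the other critical points of $H$ are four sources. All invariant measures are therefore carried by these eight equilibria. Thus $\inf J>0$, and $J$ cannot govern an LDP. The same is true of the drift $(\omega,b)$, so the null set in (Q) cannot be removed.

### 2.2. Multiscale System with Vanishing Noise

Let $\beta:\mathbb R^{d_0}\times\mathbb T^d\to\mathbb R^{d_0}$ be bounded and Lipschitz, and let $W$ be a Brownian motion independent of $B$. For $t\in[0,1]$ consider

$$\begin{aligned}dX^\varepsilon&=\beta(X^\varepsilon,Z^\varepsilon)\,dt+\sqrt\varepsilon\,dW,& X^\varepsilon(0)&=x_0,\\ dZ^\varepsilon&=\frac1\varepsilon\, b(X^\varepsilon,Z^\varepsilon)\,dt+\frac{s(\varepsilon)}{\sqrt\varepsilon}\,dB,& Z^\varepsilon(0)&=z_0.\end{aligned} \tag{2.3}$$

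Let $\mathcal X=C([0,1];\mathbb R^{d_0})$. Let $\mathcal M_1$ be the compact space of measures $\nu=\nu_t(dz)\,dt$ on $\mathbb T^d\times[0,1]$ with $\nu_t\in\mathcal P$. Put $\Lambda^\varepsilon=\delta_{Z^\varepsilon(t)}(dz)\,dt$. If $\xi$ is absolutely continuous and $\xi(0)=x_0$, set

$$I_2(\xi,\nu)=\frac12\int_0^1\Big|\dot\xi(t)-\int\beta(\xi(t),z)\,\nu_t(dz)\Big|^2dt+\int_0^1J(\xi(t),\nu_t)\,dt.$$

Otherwise set $I_2(\xi,\nu)=\infty$.

**Theorem 2.5.** *Suppose that Assumption 2.1 holds, that $s(\varepsilon)\to0$, and that $\varepsilon=o(s^5)$. Then $I_2$ is a rate function, and $(X^\varepsilon,\Lambda^\varepsilon)$ satisfies the LDP on $\mathcal X\times\mathcal M_1$ with rate function $I_2$ and speed $\varepsilon^{-1}$.*

In particular, every limit of $X^\varepsilon$ solves an averaged equation in which the averaging measures satisfy Pesin's formula. Some lower bound on $s$ is needed, since leaving a basin of attraction has a cost of order $s^{-2}$. We have not optimized the exponent $5$.

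## 3. Preliminaries

**Lemma 3.1.** *Let $Z$ solve (1.1). Let $Z'$ have the same initial point and solve $dZ'=(b(Z')+e)\,dt+s\,dB$, where $e$ is progressively measurable and $|e|\le\delta$. For $p>1$ and any functional $G\ge0$ of the path on $[0,t]$,*

$$EG(Z')\le\big(EG(Z)^p\big)^{1/p}\exp\frac{t\delta^2}{2(p-1)s^2}.$$

*The same holds with $Z$ and $Z'$ exchanged. If $\delta\le s$ and $V$ is continuous, then*

$$\Big|\log Ee^{\int_0^tV(Z')}-\log Ee^{\int_0^tV(Z)}\Big|\le(2\|V\|_\infty+1)\,t\delta/s. \tag{3.1}$$

*Proof.* Apply Girsanov's theorem and Hölder's inequality. For (3.1) take $p=1+\delta/s$. ∎

We also use the tail bound $P(\|B\|_t>r)\le Ce^{-cr^2/t}$ and the Cameron–Martin inequality

$$P(\|B-w\|_t\le r)\ge e^{-\frac12\int_0^t|\dot w|^2}P(\|B\|_t\le r),\qquad w(0)=0. \tag{3.2}$$

The following facts hold for every $C^\infty$ flow on $\mathbb T^d$. Write $\mathcal B_n(z,r)=\{z':|f^iz'-f^iz|\le r,\ 0\le i\le n\}$.

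- **(E1)** [Ru, Wa] On invariant measures, $0\le J\le C$. Moreover $J(\mu)$ is the average of $J$ over the ergodic components of $\mu$.
- **(E2)** [Ka] Let $\nu$ be ergodic for $f^m$, let $\nu(\mathcal S)>0$, and let $\eta>0$. There is $r>0$ such that, for all large $N$, the set $\mathcal S$ contains $e^{Nm(h(\nu)-\eta)}$ points that are $(N,r)$-separated for $f^m$.
- **(E3)** [Yo, Gr] For $\eta>0$ there are $r,C>0$ such that $\operatorname{vol}_p f^n(\mathcal D\cap\mathcal B_n(z,r))\le Ce^{\eta n}$. This holds for all $n$, all $z$, and all translates $\mathcal D$ of $p$-dimensional coordinate subtori.
- **(E4)** [Wa, Ne] The topological pressure $P_{top}(V)$ of $f^1$ with potential $S_1V$ equals the supremum of $h(\mu)+\mu(V)$ over flow-invariant $\mu$. Entropy is affine and upper semicontinuous, and so $-h(\mu)=\sup\{\mu(V):P_{top}(V)\le0\}$.

## 4. An Exponential Moment Estimate

Put $u_t(x,s,z;V)=E_z^{x,s}\exp\int_0^tV(Z(r))\,dr$ and

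$$\Phi(x,V)=\limsup_{(x',s)\to(x,0)}\ s^{1/4}\log\sup_z u_{s^{-1/4}}(x',s,z;V).$$

This function is upper semicontinuous in $x$. In $V$ it is convex, monotone and $1$-Lipschitz, and $\Phi(x,V+c)=\Phi(x,V)+c$. By the Markov property, for all $t,n>0$,

$$\log\sup_zu_t\le\frac tn\log\sup_zu_n+2n\|V\|_\infty. \tag{4.1}$$

Assumption 2.1 is used only through the following result.

**Proposition 4.1.** *Under Assumption 2.1, $\Phi^*(x,\mu)\ge J(x,\mu)$ for all $x$ and $\mu$.*

Non-invariant measures need no assumption. For smooth $\varphi$ and $V=b(x,\cdot)\cdot\nabla\varphi$, Itô's formula under $P^{x',s}_z$ gives

$$\int_0^tV(Z)\,dr=O\big(1+t|x-x'|+ts^2\big)-s\int_0^t\nabla\varphi(Z)\cdot dB. \tag{4.2}$$

Hence $\Phi(x,V)\le0$. If $\mu$ is not invariant, then $\mu(V)$ is unbounded over such $V$, and so $\Phi^*(x,\mu)=\infty$. For the rest of this section $\mu$ is invariant.

### 4.1. Gradient Drifts

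Fix $x$ and let $V(z)=\operatorname{tr}(\nabla_z^2U(x,z))^-$. Since $J(x,\mu)=\mu(V)$, it suffices to show that $\Phi(x,V)\le0$. Let $n=s^{-1/4}$, and choose $m\sim\log^2(1/s)$ with $n/m$ an integer. Fix $\eta>0$. We claim that, for small $s$ and $|x'-x|$ and all $z$,

$$P_z^{x',s}\big(\|Z-z\|_m\le2/m\big)\le e^{-m(V(z)-C\eta)}. \tag{4.3}$$

Let $H=-\nabla_z^2U(x',z)$. One of the intervals $(i\eta,(i+1)\eta)$, $0\le i\le d$, contains no eigenvalue of $H$. Let $F$ be the sum of the eigenspaces above this gap, and let $\pi$ be the orthogonal projection onto $F$. Then $\operatorname{tr}(H|_F)\ge V(z)-C\eta$.

Fix the Brownian path. Let $\mathcal S$ be the set of initial points whose solutions stay within $3/m$ of $z$ up to time $m$. Differences of such solutions, and tangent vectors along them, solve $\dot v=(H+O(1/m))v$. Because of the gap, for large $m$ the cone $\{|v-\pi v|\le|\pi v|\}$ is invariant, and $|\pi v|$ increases inside it.

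On each slice of $\mathcal S$ parallel to $F$, the map $Z(0)\mapsto\pi Z(m)$ is therefore injective. Its derivative solves a linear equation with matrix $H|_F+O(1/m)$, so its Jacobian is at least $c\,e^{m\operatorname{tr}(H|_F)}$. It follows that $\operatorname{vol}\mathcal S\le Ce^{-m(V(z)-C\eta)}$.

By Fubini's theorem there is $z'$ with $|z'-z|\le s^2$ that belongs to $\mathcal S$ with probability at most $Cs^{-2d}e^{-m(V(z)-C\eta)}$. The process $Z+z'-z$ solves the equation started at $z'$ with drift error $O(s^2)$. Since $s^{-2d}=e^{o(m)}$, Lemma 3.1 with $p=1+\eta$ gives (4.3).

Outside an event of probability $Ce^{-cn^3}$ we have $s\|B\|_n\le s^{1/2}$. Then $\bar Z=Z-sB$ solves $\dot{\bar Z}=-\nabla U(\bar Z)+O(s^{1/2})$. Multiplying by $\dot{\bar Z}$ and integrating gives $\int_0^n|\dot{\bar Z}|^2\le C$.

Cut $[0,n]$ into blocks of length $m$. On all but $Cm^3$ of them $\int|\dot{\bar Z}|^2\le m^{-3}$, and on these $Z$ moves by at most $2/m$. Sum over the possible sets of exceptional blocks and apply (4.3) to the other blocks. This gives

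$$\sup_zu_n\le n^{Cm^3}e^{Cm^4}e^{C\eta n}+e^{Cn-cn^3}.$$

Thus $\Phi(x,V)\le C\eta$ for every $\eta$. This proves Proposition 4.1 under (G). ∎

### 4.2. Forced Drifts: A Decoupling Lemma

Choose $t_0\in[1,2)$ such that the coordinates of $(1,t_0\omega)$ are rationally independent. A *scale* is a number $m=t_02^j$ with $j\ge j_0$. With it we always associate $j$, $N=N(m)=2^j$, $\ell=\ell_j$ and $\rho=\rho_j$. For every scale $m$, the rotation of $\mathbb T^k$ by $m\omega$ is uniquely ergodic.

Fix $x$, an initial phase $\theta$, and a continuous path $w=(w^\theta,w^y)$ with $w(0)=0$ and $\|w\|_{m^3}\le\ell/4$. Consider (1.1) on $[0,m^3]$ with $sB$ replaced by $w$. The phase is then $\theta+t\omega+w^\theta(t)$, and $y$ solves a nonautonomous equation.

For $0\le t\le m^3-1$, let $q(t)\in\mathcal G_j$ be a point nearest to $\theta+(t+\frac12)\omega$. Put $\gamma(t)=\gamma_{j,q(t)}$. This choice does not depend on $w$.

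**Lemma 4.2.** *For all large scales the following hold, with constants independent of $x,\theta,w,t$ and of the coefficients in (2.1).*

*(i) The equation for $y$ involves $\gamma(t)$ only at times in $(t+\frac14,t+\frac34)$. Also $q(t)\ne q(t')$ when $|t-t'|\ge1$.*

*(ii) Let $H$ be the solution map from $y(t)$ to $y(t+1)$. Then $\|(DH)^{\pm1}\|\le C$. For each $y$, given all coefficients other than $\gamma(t)$, the pair $(H(y),DH(y))$ has a density on $\mathbb T^{d'}\times\mathbb R^{d'\times d'}$ that is bounded by $e^{Cj^3}$.*

*Proof.* (i) We first show that

$$\operatorname{dist}(r\omega,\mathbb Z^k)\ge c\min(|r|,|r|^{-\tau}).$$

Write $r\omega=a+e$, where $a$ is a nearest lattice point. The case $a=0$ is clear. Otherwise, since $k\ge2$, there is a nonzero integer vector $n\perp a$ with $|n|\le|a|\le C|r|$. Then $|n||e|\ge|r||n\cdot\omega|\ge c|r||n|^{-\tau}$, which gives the bound.

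If the phase at time $t+\frac12+r$ lies in the support of the bump at $q(t)$, then $\operatorname{dist}(r\omega,\mathbb Z^k)\le C\ell$. Since $|r|\le m^3$ and $\ell=o(m^{-3\tau})$, this forces $|r|\le C\ell$. On the other hand, the bump equals $1$ when $|r|\le c\ell$. Both statements in (i) follow.

(ii) The bounds on $DH$ follow from Grönwall's lemma. Write $H=H''\circ H_\gamma\circ H'$, where $H_\gamma$ is the solution map over $|r|\le C\ell$. The maps $H'$ and $H''$ do not depend on $\gamma=\gamma(t)$. The map $(y,R)\mapsto(H''(y),DH''(y)R)$ is a diffeomorphism whose Jacobian is bounded above and below. So is right multiplication of $R$ by $DH'$. It therefore suffices to treat $H_\gamma$.

During this short interval the solution moves by $O(\ell)$, and its derivative is $\mathrm{Id}+O(\ell)$. Variation of constants gives, uniformly in $\gamma$,

$$\partial_\gamma\big(H_\gamma(y),DH_\gamma(y)\big)=\rho\,\bar\zeta\,\big(\mathsf J(y)+O(\ell)\big),\qquad \mathsf J(y)\gamma=\sum_l\gamma^l\big(v_l(y),Dv_l(y)\big).$$

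Here $\bar\zeta\ge c\ell$ is the time integral of the bump.

The span of the $v_l$ contains the constant fields and all fields $e_i\sin2\pi(y_{i'}-\text{const})$. Hence $\mathsf J(y)$ is onto, with a uniformly bounded right inverse. On each slice of $[-1,1]^{l_0}$ parallel to $(\ker\mathsf J(y))^\perp$, the map $\gamma\mapsto(H_\gamma(y),DH_\gamma(y))$ thus multiplies distances by at least $c\rho\ell$. The density is at most $C(\rho\ell)^{-d'-d'^2}\le e^{Cj^3}$. ∎

### 4.3. Almost Submultiplicativity

In this subsection and the next there is no noise. Let $M_t(z)$ be the derivative in $y$ of the $y$-component of $f^t(z)$. The Lyapunov exponents of the flow are those of the cocycle $M_t$, together with $k$ zeros. Write $|M|_p=\|\wedge^pM\|$, with $|M|_0=1$.

For invertible $M,M'$ and fixed $C_0$,

$$\int_{\|R\|\le C_0}|M'RM|_p^{-1/2}\,dR\le C\,|M'|_p^{-1/2}|M|_p^{-1/2}. \tag{4.4}$$

To see this, use singular value decompositions and the orthogonal invariance of $dR$ to make $M$ and $M'$ diagonal with decreasing entries. Then $|M'RM|_p\ge|M'|_p|M|_p|\det R_p|$, where $R_p$ is the leading $p\times p$ block of $R$. Now $|\det R_p|$ is the product of the distances from each column to the span of the preceding ones. Integrating one column at a time shows that $|\det R_p|^{-1/2}$ is locally integrable.

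Let $\mathcal V$ be the countable set of trigonometric polynomials with rational coefficients. A *weight* is specified by $V_1,\dots,V_r\in\mathcal V$, an integer $0\le p\le d'$, and a base scale $\bar m$. For scales $m\ge\bar m$ define

$$G=|M_{\bar m}|_p^{1/2}\max_ie^{S_{\bar m}V_i},\qquad \mathcal W_m=|M_m|_p^{-1/2}\prod_{0\le i<m/\bar m}G\circ f^{i\bar m},$$

$$\mathcal Z_m(\theta)=\int\mathcal W_m(\theta,y)\,dy,\qquad e_m(\theta)=\log^+\frac{\mathcal Z_{2m}(\theta)}{\mathcal Z_m(\theta)\,\mathcal Z_m(\theta+m\omega)}.$$

Note that $\mathcal W_{\bar m}=\max_ie^{S_{\bar m}V_i}$. The *plain weight* of $V$ has $r=1$ and $p=0$. For it $\mathcal W_m=e^{S_mV}$, and we write $\mathcal Z_m^V$.

**Lemma 4.3.** *The following holds $\mathbf P$-almost surely. For each $(V_1,\dots,V_r,p)$ and each bounded set of parameters $x$, there is $m_*$ such that*

$$\frac1N\sum_{0\le i<N}e_m(\theta+2im\omega)\le\sqrt m$$

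*for all scales $m\ge m_*$, all base scales $\bar m\le m$, all $x$ in that set, and all $\theta$.*

*Proof.* Constants may depend on the $V_i$ but not on $\bar m$. Fix $x$ and $\theta$, and use Lemma 4.2 with $w=0$.

First we average over $\gamma=\gamma(m)$ alone. Let $z=(\theta,y)$ and $z'=f^mz=(\theta+m\omega,y')$. The quantities $y'$, $\mathcal W_m(z)$ and $M=M_m(z)$ do not depend on $\gamma$. Put $(y'',R)=(H(y'),DH(y'))$. Then $M_m(z')=M'(y'')R$, where

$$M'(y'')=M_{m-1}(\theta+(m+1)\omega,y'')$$

is a function that does not depend on $\gamma$.

Let $\widetilde{\mathcal W}(y'')$ be the value of $\mathcal W_m(\theta+m\omega,H^{-1}y'')$ when $\gamma=0$. For a given $y''$, changing $\gamma$ affects only the first unit of time of this orbit. It changes the first factor $G$ and the factor $|M_m|_p^{-1/2}$ by bounded ratios, and leaves the other factors unchanged. So, for every $\gamma$,

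$$\mathcal W_m(z')\asymp\widetilde{\mathcal W}(y''),\qquad \mathcal Z_m(\theta+m\omega)\asymp\int\widetilde{\mathcal W}.$$

Consequently

$$\mathcal W_{2m}(z)\le C\,\mathcal W_m(z)\,\widetilde{\mathcal W}(y'')\Big(\frac{|M'(y'')|_p\,|M|_p}{|M'(y'')RM|_p}\Big)^{1/2}.$$

By Lemma 4.2(ii) and (4.4), the average of the right side over $\gamma$ is at most $e^{Cj^3}\mathcal W_m(z)\int\widetilde{\mathcal W}$. Integrating in $y$ shows that the average of $\exp e_m(\theta)$ is at most $e^{Cj^3}$.

Now consider the $N$ coefficients $\gamma((2i+1)m)$, $0\le i<N$, and condition on all others. By Lemma 4.2(i), $e_m(\theta+2im\omega)$ depends only on the $i$th of them. These $N$ variables are therefore conditionally independent, and the preceding bound applies to each. For large $m$,

$$\mathbf P\Big(\sum_{i<N}e_m(\theta+2im\omega)>\tfrac12N\sqrt m\Big)\le e^{N(Cj^3-\sqrt m/2)}\le e^{-cm^{3/2}}.$$

By Grönwall's lemma, $\log\mathcal W_m$ is Lipschitz in $(x,z)$ with constant $e^{Cm}$. The same is then true of $e_m$ in $(x,\theta)$. It thus suffices to exclude the event above on a net of $e^{Cm}$ points $(x,\theta)$, and for at most $j$ base scales. The resulting probabilities are summable in $j$, and the Borel–Cantelli lemma applies. ∎

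We record three consequences. Let $m'>m\ge\max(m_*,\bar m)$ be scales. Repeated halving gives

$$\frac1{m'}\log\mathcal Z_{m'}(\theta)\le\frac1{m'}\sum_{0\le i<m'/m}\log\mathcal Z_m(\theta+im\omega)+\mathcal R(\theta). \tag{4.5}$$

Here $\mathcal R(\theta)=\frac1{m'}\sum_l\sum_{i<m'/2l}e_l(\theta+2il\omega)\ge0$, where $l$ runs over the scales in $[m,m')$. By Lemma 4.3, the average of $\mathcal R$ over any $N(m')$ consecutive points $\theta+im'\omega$ is at most $\sum_l\sqrt l/(2l)\le2m^{-1/2}$. So is its integral.

Put $\psi_m=\frac1m\int\log\mathcal Z_m\,d\theta$. Integrating (4.5) gives $\psi_{m'}\le\psi_m+2m^{-1/2}$. Hence $\psi_\infty=\lim_m\psi_m$ exists, and

$$\psi_\infty\le\psi_{\bar m}+2\bar m^{-1/2}\qquad\text{if }\bar m\ge m_*. \tag{4.6}$$

For the plain weight of $V$ we call this limit $\Psi(x,V)$. Since $\psi_m$ is $1$-Lipschitz in $V$, the limit exists for every continuous $V$.

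For fixed $m$, unique ergodicity shows that the first term on the right of (4.5) tends to $\psi_m$ uniformly in $\theta$. Also $\mathcal Z_m$ is continuous in $(x,\theta)$. Letting $m'\to\infty$ and then $m\to\infty$, we obtain, for $V\in\mathcal V$,

$$\lim_{m\to\infty}\int\Big(\frac1m\log\mathcal Z_m^V-\Psi(x,V)\Big)^+d\theta=0, \tag{4.7}$$

$$\limsup_{m\to\infty,\ x'\to x}\ \sup_\theta\frac1{Nm}\sum_{0\le i<N}\log\mathcal Z^V_m(x',\theta+im\omega)\le\Psi(x,V). \tag{4.8}$$

### 4.4. Identification of the Limit

**Lemma 4.4.** *On the event of Lemma 4.3, $\Psi^*(x,\mu)\ge J(x,\mu)$ for every $x$ and every invariant $\mu$.*

*Proof.* Fix $x$. We have

$$\Psi^*(\mu)=\sup\{\mu(V):V\in\mathcal V,\ \Psi(V)<0\}\ge0.$$

*Step 1: block products.* Let $F>0$ be continuous and let $\bar m$ be a scale. Put $F_m=\prod_{i<m/\bar m}F\circ f^{i\bar m}$. We claim that

$$\limsup_m\frac1m\int\log\Big(\int F_m\,dy\Big)d\theta\le0\quad\Longrightarrow\quad\Psi^*(\mu)\ge\frac1{\bar m}\mu(\log F). \tag{4.9}$$

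For $V=\bar m^{-1}\log F$ we have $S_mV=\bar m^{-1}\int_0^{\bar m}\log F_m\circ f^t\,dt$. Hölder's inequality gives

$$\log\mathcal Z_m^V(\theta)\le\frac1{\bar m}\int_0^{\bar m}\log\Big(\int F_m(f^t(\theta,y))\,dy\Big)dt.$$

For $t\le\bar m$, the map $f^t$ translates $\theta$ and has Jacobian at least $e^{-C\bar m}$ in $y$. Hence $\Psi(V)\le0$, which proves (4.9).

*Step 2: a fixed number of exponents.* Let $\chi_p(\mu)=\inf_{t>0}t^{-1}\mu(\log|M_t|_p)$. This is the integral of the sum of the $p$ largest exponents of $M_t$. We show that

$$\Psi^*(\mu)\ge\chi_p(\mu)-h(\mu). \tag{4.10}$$

Take a continuous $V'$ with $P_{top}(V')\le0$. The quantity $|M_n|_p$ is at most the sum of the $p$-dimensional Jacobians of $f^n$ along the coordinate $p$-planes in $y$. By (E3) and Fubini's theorem, its integral over $\{y:(\theta,y)\in\mathcal B_n(z,r)\}$ is at most $Ce^{\eta n}$. Cover $\mathbb T^d$ by such balls centred at a maximal separated set. Take $r$ so small that $S_nV'$ varies by at most $\eta n$ on each ball. The definition of pressure now gives

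$$\limsup_m\frac1m\log\sup_\theta\int e^{S_mV'}|M_m|_p\,dy\le0. \tag{4.11}$$

Next take $V\in\mathcal V$ with $\Psi(V)<0$, and consider the weight $(V,p,\bar m)$. At its base scale it coincides with the plain weight. By (4.6), it has $\psi_\infty\le0$ once $\bar m$ is large. With $F=G^{2/3}e^{S_{\bar m}V'/3}$ we have the identity

$$F_m=\mathcal W_m^{2/3}\big(e^{S_mV'}|M_m|_p\big)^{1/3}.$$

Hölder's inequality, (4.11) and (4.9) yield

$$\Psi^*(\mu)\ge\tfrac23\mu(V)+\tfrac13\big(\chi_p(\mu)+\mu(V')\big).$$

Taking suprema over $V$ and $V'$, and using (E4), we get

$$\Psi^*(\mu)\ge\tfrac23\Psi^*(\mu)+\tfrac13\big(\chi_p(\mu)-h(\mu)\big).$$

This gives (4.10) when $\Psi^*(\mu)$ is finite. Otherwise (4.10) is trivial.

*Step 3: a varying number of positive exponents.* Write $\mu=\sum_p\alpha_p\mu_p$, where $\mu_p$ is $\mu$ conditioned on having exactly $p$ positive exponents. Omit the terms with $\alpha_p=0$.

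Choose $V_p\in\mathcal V$ with $\Psi(V_p)<0$. Consider the weight built from all the $V_p$, with exterior degree $0$. It satisfies $\mathcal Z_{\bar m}\le\sum_p\mathcal Z_{\bar m}^{V_p}$. By (4.7), $\limsup_{\bar m}\psi_{\bar m}\le\max_p\Psi(V_p)<0$. For large $\bar m$, (4.6) and (4.9) therefore give

$$\Psi^*(\mu)\ge\frac1{\bar m}\,\mu\big(\max_pS_{\bar m}V_p\big)\ge\sum_p\alpha_p\,\mu_p(V_p).$$

Take suprema over the $V_p$ and apply (4.10) to each $\mu_p$. We obtain

$$\Psi^*(\mu)\ge\sum_p\alpha_p[\chi_p(\mu_p)-h(\mu_p)]=J(\mu).\qquad∎$$

### 4.5. Restoring the Noise

The next lemma, together with Lemma 4.4, proves Proposition 4.1 under (Q).

**Lemma 4.5.** *$\mathbf P$-almost surely, $\Phi(x,V)\le\Psi(x,V)$ for all $x$ and all continuous $V$.*

*Proof.* By continuity it suffices to treat one $V\in\mathcal V$ and $x$ in one ball. For a scale $m$, put $n=N^2m\le m^3$. For $z=(\theta,y)$ and $s\le e^{-m^2}$ define

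$$\Theta_m(x,s,z)=u_n(x,s,z;V)\Big/\prod_{0\le i<N^2}\mathcal Z_m^V(x,\theta+im\omega).$$

*An averaged bound.* The event $\|B\|_n>n^2$ contributes at most $e^{Cn-cn^3}$ to $\Theta_m$. Fix a path outside this event. For large $m$, Lemma 4.2 applies with $w=sB$.

Let $Y_i$ be the $y$-component of $Z(im+1)$. On $[im+1,(i+1)m]$ the process stays within $sn^2e^{Cm}\le1/m$ of the noiseless orbit of $(\theta+(im+1)\omega,Y_i)$. Thus

$$e^{\int_0^nV(Z)}\le\prod_{i<N^2}CF_i(Y_i),\qquad F_i(y)=\exp S_{m-1}V\big(\theta+(im+1)\omega,y\big).$$

Condition on all coefficients except $\gamma(im)$, $0\le i<N^2$. The functions $F_i$ do not depend on the remaining coefficients. For every value of these, $\int F_i\le C\mathcal Z_m^V(x,\theta+im\omega)$. The point $Y_i$ depends only on $\gamma(0),\dots,\gamma(im)$. Given the earlier ones, it has density at most $e^{Cj^3}$.

Integrating out the coefficients from last to first, and then integrating over $B$, gives $\mathbf E\,\Theta_m\le e^{Cj^3N^2}$. By Fubini's theorem, Markov's inequality and the Borel–Cantelli lemma, almost surely

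$$\int\Theta_m\,dx\,ds\,dz\le j^2e^{Cj^3N^2}=e^{o(n)}\quad\text{for all large }m. \tag{4.12}$$

The integral is over $x$ in a larger ball, $0<s\le e^{-m^2}$, and all $z$.

*A pointwise bound.* Given $(x,s,z)$ with $s$ small, choose the scale with $m^2\le\log(1/s)<4m^2$. The box

$$|x'-x|\le s^9,\qquad s-s^9\le s'\le s,\qquad|z'-z|\le s^9$$

has volume at least $e^{-Cm^2}=e^{-o(n)}$. By (4.12) it contains a point with $\Theta_m(x',s',z')\le e^{o(n)}$.

Realize $sB$ as $s'B'+s''B''$, where $B'$ and $B''$ are independent Brownian motions and $s''\le2s^5$. Discard the event $\|B''\|_n>n^2$ as before, and condition on $B''$. The process $Z-s''B''+z'-z$ stays within $s^4$ of $Z$. It solves the equation with data $(x',s',z')$ up to a drift error $O(s^4)$. By (3.1),

$$\log u_n(x,s,z;V)\le\log u_n(x',s',z';V)+o(n)\le\sum_{i<N^2}\log\mathcal Z_m^V(x',\theta'+im\omega)+o(n),$$

uniformly in $x$ and $z$. Since $n=O(\log^{3/2}(1/s))=o(s^{-1/4})$, the lemma follows from (4.8) and (4.1). ∎

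## 5. Proof of Theorem 2.2

Section 5.1 proves the upper bound, Section 5.2 the lower bound, and Section 5.3 the compactness of level sets. Since $\mathcal P$ is compact, it suffices to estimate the probabilities of small neighbourhoods. We write $T=1/\varepsilon$.

### 5.1. LDP Upper Bound

**Lemma 5.1.** *For $a\in(0,1)$ there is $C$ such that $E_z^s\exp\{aQ(z,Z(t))/s^2\}\le e^{C(1+t)}$ for all $z$, $s$ and $t$.*

*Proof.* By the triangle inequality and the Markov property we may assume $0<t\le1$. Let $B^r$ be the polygonal interpolation of $B$ with $r$ equal steps on $[0,t]$. The solution driven by $sB^r$ has action $\frac{s^2}2\int|\dot B^r|^2$, and it ends within $Cs\|B-B^r\|_t$ of $Z(t)$. Correct its endpoint by adding a linear function. For any $\delta>0$ this gives

$$\frac{A_t(z,Z(t))}{s^2}\le\frac{1+\delta}2\int_0^t|\dot B^r|^2+\frac{C_\delta}t\|B-B^r\|_t^2.$$

The two terms are independent, and their laws do not depend on $t$. The integral has a $\chi^2$ distribution. The second term is $C_\delta/r$ times the largest squared sup-norm of $r$ standard Brownian bridges. Choose $\delta$ with $a(1+\delta)<1$, and then choose $r$ large. ∎

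For $m\ge1$ put $D_t=Df^{m-t}(f^tz)$ and $\Sigma_m(z)=\int_0^mD_tD_t^{\mathsf T}dt$. Restricting the integral to the last and to the first unit of time shows that

$$\Sigma_m\ge c\,\mathrm{Id},\qquad\Sigma_m\ge c\,Df^m(Df^m)^{\mathsf T}, \tag{5.1}$$

with $c$ independent of $m$ and $z$.

**Lemma 5.2.** *Let $a\in(0,1)$, $K=(1-a)^{-1/2}$ and $m\ge1$. For all sufficiently small $s$, the following hold for every $z$.*

*(i) For every measurable $\varphi\ge0$,*

$$E_z^s\big[e^{aQ(z,Z(m))/s^2}\varphi(Z(m));\ \|B\|_m\le s^{-1/4}\big]\le8K^d\,E_z^{Ks}\big[\varphi(Z(m));\ \|B\|_m\le s^{-1/2}\big].$$

*(ii) If $|z'-z|\le s$, then, with $c_0>0$ independent of $m$,*

$$P^s_{z'}\big(|Z(m)-f^mz|\le s,\ \|B\|_m\le s^{-1/4}\big)\ge c_0\det\Sigma_m(z)^{-1/2}.$$

*Proof.* Lift the equation to $\mathbb R^d$ and write $Z(m)=\Gamma(z,sB)$. The first and second derivatives of $\Gamma$ on $\mathbb R^d\times C([0,m];\mathbb R^d)$ are bounded by a constant $C_m$. Put $R=s^{-1/4}$ and

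$$\xi=\Sigma_m^{-1/2}\int_0^mD_t\,dB(t),\qquad w_\xi(t)=\int_0^tD_r^{\mathsf T}\Sigma_m^{-1/2}\xi\,dr,\qquad B^\perp=B-w_\xi .$$

Then $\xi$ has the standard normal density $\phi$ and is independent of $B^\perp$. Also $\int|\dot w_\xi|^2=|\xi|^2$. The derivative of $\Gamma(z,\cdot)$ at $0$ sends $w_\xi$ to $\Sigma_m^{1/2}\xi$ and sends $B^\perp$ to $0$.

(i) Let $\hat\xi=s^{-1}\Sigma_m^{-1/2}(Z(m)-f^mz)$. Fix $B^\perp$ of norm $O(R)$, and regard $\hat\xi$ as a function of $\xi$ on a ball of radius $O(R)$. By Taylor's formula,

$$|\hat\xi-\xi|=O(sR^2),\qquad\|\partial_\xi\hat\xi-\mathrm{Id}\|=O(sR),\qquad\big||\hat\xi|^2-|\xi|^2\big|=O(sR^3).$$

All three tend to $0$. In particular the map is injective, and its image contains the concentric ball of half the radius.

On $\{\|B\|_m\le R\}$, both $|\xi|$ and $\|B^\perp\|_m$ are $O(R)$. The law of $\hat\xi$ restricted to this event therefore has density at most $2\phi$, and is carried by a ball $\{|\hat\xi|\le C_m'R\}$. Solving for $\xi$ with $B^\perp=0$ shows that $A_m(z,Z(m))\le\frac{s^2}2(|\hat\xi|^2+1)$ on this ball. So the tilted density is at most $2e^{1/2}\phi(\hat\xi/K)$.

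Now apply the same change of variables with noise $Ks$, on the event $\{|\xi|\le2C_m'R,\ \|B^\perp\|_m\le R\}$. This event is contained in $\{\|B\|_m\le s^{-1/2}\}$. On it, $s^{-1}\Sigma_m^{-1/2}(Z(m)-f^mz)$ has density at least $\frac12K^{-d}\phi(\cdot/K)$ throughout the ball of radius $C'_mR$. Comparing the two densities proves (i).

(ii) Write $z'=z+se$ with $|e|\le1$. On $\{\|B\|_m\le R\}$,

$$s^{-1}(Z(m)-f^mz)=Df^m(z)e+\Sigma_m^{1/2}\xi+O(sR^2).$$

By (5.1), the Gaussian vector on the right has density at least $c\det\Sigma_m^{-1/2}$ on the ball of radius $1/2$. Since $P(\|B\|_m>R)\to0$, (ii) follows. ∎

The next lemma is the reason the two costs in (1.2) add.

**Lemma 5.3.** *Let $a\in(0,1)$ and $\eta>0$, and let $V$ be continuous. There is $C$ such that, for all small $s$, all $t\ge0$ and all $z$,*

$$E_z^s\exp\Big\{\int_0^tV(Z)\,dr+\frac a{s^2}Q(z,Z(t))\Big\}\le\exp\big\{t(\Phi(V)+\eta)+Cs^{-1/4}\big\}.$$

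*Proof.* Choose $m$ with $m^{-1}\log(16K^d)<\eta/3$. Let $n$ be the largest multiple of $m$ not exceeding $(Ks)^{-1/4}$, and cut $[0,n]$ into blocks of length $m$.

On either of the two events in Lemma 5.2(i), $\int_0^mV(Z)\,dr=S_mV(z)+o(1)$. That inequality therefore remains true with the factor $e^{\int_0^mV(Z)}$ inserted on both sides, if $8$ is replaced by $16$. Iterate it, using the triangle inequality for $Q$. For $t=n$, the paths whose Brownian increments are at most $s^{-1/4}$ in every block contribute at most

$$(16K^d)^{n/m}\sup_zu_n(Ks,z;V)\le e^{n(\Phi(V)+2\eta/3)}.$$

The other paths have probability at most $Cne^{-cn^2}$. By Hölder's inequality and Lemma 5.1 with a slightly larger $a$, they contribute at most $e^{Cn-cn^2}$. So the expectation at $t=n$ is at most $e^{n(\Phi(V)+\eta)}$. For general $t$, iterate this bound and use Lemma 5.1 on the last incomplete interval. ∎

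**Proof of the upper bound.** Suppose first that $\mu$ is not invariant. Choose $V$ as in (4.2) with $\mu(V)>0$. The exponential martingale inequality shows that some neighbourhood of $\mu$ has probability at most $e^{-c/(\varepsilon s^2)}$. This is negligible at speed $\varepsilon^{-1}+s^{-2}$.

Now let $\mu$ be invariant. Fix $V$, $a<1$, $\eta>0$ and $z_1,\dots,z_r\in\operatorname{supp}\mu$. Let $\mathcal T_0$ be the corresponding minimum in (2.2). Choose a neighbourhood $O$ of $\mu$ and $c>0$ such that every $\mu'\in O$ has $\mu'(V)>\mu(V)-\eta$ and gives mass at least $c$ to the $\eta$-ball around each $z_i$. By Fubini's theorem,

$$P(\mu^\varepsilon\in O)\le c^{-r}\sup_{t_1,\dots,t_r\in[0,T]}P\big(\mu^\varepsilon\in O,\ |Z(t_i)-z_i|<\eta\text{ for all }i\big).$$

The times $t_i$ cut $[0,T]$ into $r+1$ intervals. On the last event, the values of $Q$ between the endpoints of these intervals sum to at least $\mathcal T_0-Cr\eta$. Markov's inequality and Lemma 5.3 on each interval give

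$$\log P(\mu^\varepsilon\in O)\le-\frac{\mu(V)-\Phi(V)-2\eta}\varepsilon-\frac{a(\mathcal T_0-Cr\eta)}{s^2}+O(s^{-1/4}).$$

Divide by $\varepsilon^{-1}+s^{-2}$ and let $\varepsilon\to0$. Then let $\eta\to0$ and $a\to1$, and optimize over $V$ and the $z_i$. We obtain the local upper bound with rate $\kappa\Phi^*(\mu)+(1-\kappa)\mathcal T(\mu)$. By Proposition 4.1 this is at least $I_1(\mu)$. The proposition is not needed if $\kappa=0$. ∎

### 5.2. LDP Lower Bound

This subsection applies to every smooth drift.

**Lemma 5.4.** *Let $\nu$ be ergodic, $z^*\in\operatorname{supp}\nu$ and $\eta>0$. There are $s_0,T_0>0$ such that, for all $s\le s_0$, $T\ge T_0$ and $z$,*

$$P_z^s\big(d_{bl}(L_T,\nu)<\eta,\ \operatorname{dist}(Z(T),\operatorname{supp}\nu)<\eta\big)\ge\exp\Big\{-\frac{Q(z,z^*)+\eta}{s^2}-T(J(\nu)+\eta)\Big\}.$$

*Proof.* We first show that

$$\limsup_{m\to\infty}\frac1{2m}\int\log\det\Sigma_m\,d\nu\le\lambda^+(\nu). \tag{5.2}$$

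At $\nu$-almost every point, Oseledets' theorem gives a basis $(e_i)$ with $|Df^te_i|=e^{\lambda_it+o(t)}$ and $|\det Df^t|=e^{t\sum\lambda_i+o(t)}$. Let $\mathsf E_t$ be the matrix with columns $Df^te_i/|Df^te_i|$. Then $\|\mathsf E_t^{-1}\|=e^{o(t)}$. Uniformly in $t\le m$,

$$D_t=\mathsf E_m\operatorname{diag}\big(e^{\lambda_i(m-t)+o(m)}\big)\mathsf E_t^{-1}.$$

The $i$th diagonal entry of $\mathsf E_m^{-1}\Sigma_m(\mathsf E_m^{-1})^{\mathsf T}$ is thus at most $e^{2m\max(\lambda_i,0)+o(m)}$. Hadamard's inequality and the bound $\log\det\Sigma_m\le Cm$ now give (5.2) by Fatou's lemma.

The map $f^m$ is ergodic for all but countably many $m$. Fix such an $m$ with

$$\frac1m\int\log\big(c_0^{-1}\det\Sigma_m^{1/2}\big)\,d\nu<\lambda^+(\nu)+\eta/4.$$

Each $A_t$ is continuous and $\mathbb T^d$ is compact. Hence there are a ball $\mathcal O$ around $z^*$ and finitely many times with the following property. For every $z$, one of these times, $t_z$, satisfies $A_{t_z}(z,z')<Q(z,z^*)+\eta/2$ for all $z'\in\mathcal O$. By (3.2) and Grönwall's lemma,

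$$P^s_z(|Z(t_z)-z'|\le s)\ge c\,e^{-(Q(z,z^*)+\eta/2)/s^2},\qquad z'\in\mathcal O. \tag{5.3}$$

By the theorems of Birkhoff and Egorov, there is a set $\mathcal S\subset\mathcal O\cap\operatorname{supp}\nu$ of positive measure on which two convergences are uniform. One is that of the empirical measures of the flow to $\nu$. The other is that of the $f^m$-averages of $\log\det\Sigma_m$.

Put $N=\lceil T/m\rceil$. For $z'\in\mathcal S$, let $\mathcal A(z')$ be the event that

- $|Z(t_z+im)-f^{im}z'|\le s$ for $0\le i\le N$, and
- the Brownian increments in each of these $N$ blocks are at most $s^{-1/4}$.

By (5.3) and Lemma 5.2(ii), for small $s$ and large $T$,

$$P_z^s(\mathcal A(z'))\ge c\,e^{-(Q(z,z^*)+\eta/2)/s^2}\,e^{-Nm(\lambda^+(\nu)+\eta/3)}.$$

On $\mathcal A(z')$, the path after time $t_z$ stays within $C_ms^{3/4}$ of the orbit of $z'$. So $\mathcal A(z')$ is contained in the event of the lemma.

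Finally, (E2) gives $e^{Nm(h(\nu)-\eta/3)}$ points of $\mathcal S$ that are $(N,r)$-separated. Their events are disjoint once $2s<r$. Summing their probabilities proves the lemma. ∎

**Proof of the lower bound.** Let $\mu$ be invariant, let $O$ be an open neighbourhood of $\mu$, and let $\delta>0$. Sample from the ergodic decomposition of $\mu$, and use (E1) and the law of large numbers. This gives ergodic $\nu_1,\dots,\nu_r$, supported in $\operatorname{supp}\mu$, with

$$\frac1r\sum_i\nu_i\in O,\qquad\frac1r\sum_iJ(\nu_i)\le J(\mu)+\delta.$$

Pick $z_i\in\operatorname{supp}\nu_i$, and relabel so that $\mathcal T_0=\sum_{i=1}^rQ(z_{i-1},z_i)$ is minimal. Then $\mathcal T_0$ is finite and at most $\mathcal T(\mu)$.

The function $Q$ vanishes on $\operatorname{supp}\nu_i\times\operatorname{supp}\nu_i$, because it is continuous and every tail of a $\nu_i$-typical orbit is dense in the support. Apply Lemma 5.4 successively on $r$ intervals of length $T/r$. For small $\eta$, and then small $\varepsilon$,

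$$\log P(\mu^\varepsilon\in O)\ge-\frac{\mathcal T_0+Cr\eta}{s^2}-\frac{J(\mu)+\delta+\eta}\varepsilon.$$

This proves the lower bound. ∎

Since $Q$ is bounded, the same argument gives a bound that is uniform in the initial point. If $s\to0$ and $Ts^2\to\infty$, then for every open $O\ni\mu$,

$$\liminf\frac1T\log\inf_zP_z^s(L_T\in O)\ge-J(\mu). \tag{5.4}$$

### 5.3. Compactness of Level Sets and Proof of Corollary 2.3

Fix $x$. For every $T$, the eigenvalue $\lambda_s(V)$ lies between $T^{-1}\log\inf_zu_T$ and $T^{-1}\log\sup_zu_T$. Use (5.4) with $T=s^{-3}$ on one side, and $T=s^{-1/4}$ on the other. This gives

$$\Pi(V)\le\liminf_{s\to0}\lambda_s(V)\le\limsup_{s\to0}\lambda_s(V)\le\Phi(x,V).$$

Under Assumption 2.1 it follows that $J\le\Phi^*\le\Pi^*\le J$. Therefore

$$J(x,\mu)=\sup_V\,[\mu(V)-\Phi(x,V)]. \tag{5.5}$$

In particular $J$ is jointly lower semicontinuous.

If $\mu_n\to\mu$, every point of $\operatorname{supp}\mu$ is a limit of points of $\operatorname{supp}\mu_n$. So $\mathcal T$ is lower semicontinuous as well, for any smooth drift. The invariant measures form a compact set, and hence $I_1$ is a rate function. This completes the proof of Theorem 2.2.

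The functional $\Phi(x,\cdot)$ is convex and monotone, and it commutes with adding constants. It is therefore the Legendre transform of $\Phi^*$ over $\mathcal P$. By (5.5), $\Phi=\Pi$, which proves part (a) of Corollary 2.3.

For (b), recall that $\lambda_s(V)=\sup_\mu[\mu(V)-I^s(\mu)]$. Every sequence $s\to0$ has a subsequence along which $I^s$ $\Gamma$-converges. The limit is convex and lower semicontinuous. By (a) and the compactness of $\mathcal P$, its Legendre transform is $\Pi$, so it equals $J$. Part (c) follows because $I^s$ vanishes at the stationary distribution. ∎

## 6. Proof of Theorem 2.5

We again prove the upper bound, the lower bound and the compactness of level sets in turn. Divide $[0,1]$ into $\lceil s^3/\varepsilon\rceil$ intervals $\mathcal I_i=[t_i,t_{i+1}]$ of equal length $\Delta$. In this section $T=\Delta/\varepsilon$. Then

$$T\sim s^{-3},\qquad\sqrt\Delta=o(s).$$

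In its own time scale, the fast process runs for time $T$ on each $\mathcal I_i$.

The process $X^\varepsilon-\sqrt\varepsilon W$ is uniformly Lipschitz and $\mathcal M_1$ is compact. So $(X^\varepsilon,\Lambda^\varepsilon)$ is exponentially tight, and local bounds suffice.

### 6.1. LDP Upper Bound

Fix $(\xi,\nu)$ and put

$$w(t)=\xi(t)-x_0-\int_0^t\nu_r(\beta(\xi(r),\cdot))\,dr.$$

The map $(\xi,\nu)\mapsto w$ is continuous, and it sends $(X^\varepsilon,\Lambda^\varepsilon)$ to $\sqrt\varepsilon W$.

Let $t\mapsto V_t\in C(\mathbb T^d)$ be a step function, and let $r>0$. There is a neighbourhood $O_r$ of $(\xi,\nu)$ such that $(X^\varepsilon,\Lambda^\varepsilon)\in O_r$ implies

$$\|X^\varepsilon-\xi\|_1\le r,\qquad\|\sqrt\varepsilon W-w\|_1\le r,\qquad\int_0^1V_t(Z^\varepsilon(t))\,dt\ge\int_0^1\nu_t(V_t)\,dt-r.$$

Choose $\delta_\varepsilon$ with $\sqrt\Delta\ll\delta_\varepsilon\ll s$. The probability that $\sqrt\varepsilon W$ oscillates by more than $\delta_\varepsilon$ on some $\mathcal I_i$ is at most $C\Delta^{-1}e^{-c\delta_\varepsilon^2/(\varepsilon\Delta)}$. This is negligible at speed $\varepsilon^{-1}$.

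Condition on a path $W$ outside that event. On each $\mathcal I_i$, the fast process then solves the equation frozen at $X^\varepsilon(t_i)$, with drift error $o(s)$. Put $\Phi_\varepsilon(x,V)=T^{-1}\log\sup_zu_T(x,s,z;V)$. Successive conditioning and (3.1) give

$$\varepsilon\log E\Big[e^{\frac1\varepsilon\int_0^1V_t(Z^\varepsilon)dt};\ \|X^\varepsilon-\xi\|_1\le r\ \Big|\ W\Big]\le\int_0^1\sup_{|x-\xi(t)|\le2r}\Phi_\varepsilon(x,V_t)\,dt+o(1).$$

By (4.1), the upper limit of the integrand, as $\varepsilon\to0$ and then $r\to0$, is at most $\Phi(\xi(t),V_t)$. Apply Markov's inequality conditionally on $W$, and Schilder's theorem to $W$. This gives

$$\inf_{r>0}\limsup_{\varepsilon\to0}\varepsilon\log P\big((X^\varepsilon,\Lambda^\varepsilon)\in O_r\big)\le-\frac12\int_0^1|\dot w|^2dt-\int_0^1[\nu_t(V_t)-\Phi(\xi(t),V_t)]\,dt.$$

The first integral is read as $\infty$ unless $w$ is absolutely continuous with $w(0)=0$.

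It remains to optimize over step functions. Let $V^1=0,V^2,\dots$ be dense in $C(\mathbb T^d)$. By (5.5) and monotone convergence,

$$\int_0^1\max_{l\le n}\,[\nu_t(V^l)-\Phi(\xi(t),V^l)]\,dt\ \uparrow\ \int_0^1J(\xi(t),\nu_t)\,dt.$$

For fixed $n$, the maximizing index is a measurable function of $t$, and it can be approximated in measure by step functions. This proves the local upper bound with rate $I_2$. ∎

### 6.2. LDP Lower Bound

Let $I_2(\xi,\nu)<\infty$, and fix $\eta\in(0,1)$. Put $J_t=J(\xi(t),\nu_t)$ and $\bar\beta(t)=\nu_t(\beta(\xi(t),\cdot))$. By (E1), $J_t$ is essentially bounded. The family $\nu_t$ need not have any continuity in $t$, so we choose with care the times at which the fast flow is frozen.

Call $t$ *good* if

$$\inf_zP_z^{\xi(t),s}\big(d_{bl}(L_T,\nu_t)<\eta\big)\ge e^{-T(J_t+\eta)}.$$

The left side is lower semicontinuous in $(\xi(t),\nu_t)$, so the good set is measurable. By (5.4), almost every $t$ is good for all small $\varepsilon$. We can therefore choose $r_i\in\mathcal I_i$ so that

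$$\sum_i\int_{\mathcal I_i}\Big[\mathbf 1_{\{r_i\text{ not good}\}}+|J_{r_i}-J_t|+d_{bl}(\nu_{r_i},\nu_t)\Big]dt\to0. \tag{6.1}$$

Indeed, if the $r_i$ are chosen uniformly at random, the expectation of this sum tends to $0$. This follows from bounded convergence and the continuity of translations in $L^1$.

Define

$$v_i=\frac{\xi(t_{i+1})-X^\varepsilon(t_i)}\Delta-\bar\beta(r_i).$$

Let $\mathcal A_i$ be the event that both of the following hold.

1. $\big|\sqrt\varepsilon\,(W(t)-W(t_i))-(t-t_i)v_i\big|\le\eta\Delta$ for all $t\in\mathcal I_i$.
2. If $r_i$ is good, the empirical measure of $Z^\varepsilon$ on $\mathcal I_i$ is within $\eta$ of $\nu_{r_i}$.

Condition 1 gives

$$\Big|X^\varepsilon(t_{i+1})-\xi(t_{i+1})-\int_{\mathcal I_i}[\beta(X^\varepsilon,Z^\varepsilon)-\bar\beta(r_i)]\,dt\Big|\le\eta\Delta. \tag{6.2}$$

In particular $|X^\varepsilon(t_{i+1})-\xi(t_{i+1})|\le C\Delta$, so errors do not accumulate.

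Suppose that $\mathcal A_0,\dots,\mathcal A_{i-1}$ have occurred. Since $\dot\xi\in L^2$, condition 1 then implies $|X^\varepsilon-\xi(r_i)|\le C\sqrt\Delta=o(s)$ on $\mathcal I_i$, whatever the fast process does. If moreover $r_i$ is good and condition 2 holds, then (6.2) gives $|X^\varepsilon(t_{i+1})-\xi(t_{i+1})|\le C\eta\Delta$ for small $\varepsilon$. Applying this to the previous interval yields the deterministic bound

$$|v_i|\le\bar v_i:=\Big|\frac{\xi(t_{i+1})-\xi(t_i)}\Delta-\bar\beta(r_i)\Big|+C\eta+C\,\mathbf 1_{\{i\ge1,\ r_{i-1}\text{ not good}\}}.$$

By (6.1) and Jensen's inequality,

$$\limsup_{\varepsilon\to0}\Big(\sum_i\Delta\bar v_i^2\Big)^{1/2}\le\|\dot\xi-\bar\beta\|_{L^2}+C\eta.$$

Since $\eta\Delta\gg\sqrt{\varepsilon\Delta}$, inequality (3.2) shows that condition 1 has conditional probability at least $\frac12e^{-\Delta\bar v_i^2/2\varepsilon}$. Now condition also on a path of $W$ that satisfies condition 1. The fast process solves the equation frozen at $\xi(r_i)$, with drift error $o(s)$. By Lemma 3.1 with $p=1+\eta$, condition 2 has conditional probability at least $\exp\{-T[(1+\eta)(J_{r_i}+\eta)+o(1)]\}$, uniformly in $i$.

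Multiplying over $i$ gives

$$\liminf_{\varepsilon\to0}\varepsilon\log P\Big(\bigcap_i\mathcal A_i\Big)\ge-\frac12\big(\|\dot\xi-\bar\beta\|_{L^2}+C\eta\big)^2-(1+\eta)\Big(\int_0^1J_t\,dt+\eta\Big).$$

On $\bigcap_i\mathcal A_i$ we have $\|X^\varepsilon-\xi\|_1=o(1)$, and (6.1) gives $d_{bl}(\Lambda^\varepsilon,\nu)\le\eta+o(1)$. Letting $\eta\to0$ proves the lower bound. ∎

### 6.3. Compactness of Level Sets of $I_2$

The two local bounds show that

$$I_2(\xi,\nu)=-\inf_{O}\ \limsup_{\varepsilon\to0}\varepsilon\log P\big((X^\varepsilon,\Lambda^\varepsilon)\in O\big),$$

where $O$ runs over the open neighbourhoods of $(\xi,\nu)$. Hence $I_2$ is lower semicontinuous and the weak LDP holds. Exponential tightness gives the full LDP and the compactness of the level sets [DZ, Theorem 4.1.11 and Lemma 1.2.18]. This completes the proof of Theorem 2.5. ∎
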